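\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bf k}}
\newcommand{\U}{\mathcal U}
\newcommand{\sln}{\mathfrak{sl}_{n+1}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Linear orders and right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kharchenko--Lara Sagahon classification of the right coideal subalgebras of the multiparameter quantum group $U_q(\sln)$ that contain the coradical. The proof works over any field. It covers at once the case where $q$ is not a root of $1$ and the homogeneous right coideal subalgebras of $u_q(\sln)$ for $q$ of any finite order $t>2$. It uses only the PBW-basis of the quantum Borel algebra and the description of the quantum group as a double. The $(n+1)!$ right coideal subalgebras of the Borel algebra are found by a dimension count, and the condition for combining a positive one with a negative one is read off from the Hopf pairing.
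\end{abstract}

\maketitle

\section{Introduction}

A quantum group has few Hopf subalgebras. In the Galois theory of Hopf actions \cite{FMP} and in the theory of quantum symmetric pairs \cite{Let} their place is taken by one-sided coideal subalgebras. V.K. Kharchenko and A.V. Lara Sagahon \cite{KS} determined the right coideal subalgebras containing all group-like elements in the multiparameter $U_q(\sln)$, and the homogeneous ones in $u_q(\sln)$. Their result has two parts. In the Borel algebra such subalgebras ${\bf U}_\theta$ correspond to integer sequences $\theta=(\theta_1,\ldots,\theta_n)$ with $0\leq\theta_k\leq n-k+1$, see \cite[Theorem 5.2]{KS}. In the whole quantum group they are the products ${\bf U}^-_{\theta'}{\bf U}^+_\theta$ for which $(\theta,\theta')$ satisfies an explicit condition, see \cite[Theorem 11.1]{KS}.

The original proof rests on a PBW-theorem for coideal subalgebras \cite{Kh08} and on long calculations of derivatives and commutators. Later I. Heckenberger and H.-J. Schneider \cite{HS} extended the first part to Nichols algebras with a finite Weyl groupoid, using reflections of Nichols algebras. From their theorem and Lusztig's automorphisms, I. Heckenberger and S. Kolb \cite{HK} derived a Weyl group form of the second part for the one-parameter $U_q(\mathfrak g)$, with $\mathfrak g$ semisimple and $q$ not a root of $1$.

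Here we prove both parts in the full generality of \cite{KS}. Unlike \cite{HS,HK}, the argument is special to type $A$. In return it needs no reflections, no Lusztig automorphisms, no general theorem on coideal subalgebras, and no calculation of commutators between positive and negative generators.

In the second section we fix notation and state the two standard theorems that we use without proof. Both concern only the ambient algebra.

In the third section we study the generators introduced in \cite{KS}. As in that paper, a generator is displayed by a row of consecutive points from $\{0,1,\ldots,n\}$, the first white and the last black:
$$
\stackrel{a}{\circ}\quad\stackrel{a+1}{\bullet}\quad\stackrel{a+2}{\circ}\quad\cdots\quad\stackrel{c-1}{\circ}\quad\stackrel{c}{\bullet}
$$
The key observation is that, up to a scalar, exactly one monomial pairs nontrivially with such a generator, while every monomial of its weight occurs in its expansion (Lemma \ref{dual}).

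In the fourth section we treat the Borel algebra. The roots that occur as weights in a right coideal subalgebra define a linear order on $\{0,\ldots,n\}$. One estimate of dimensions, applied to this set of roots and to its complement, shows that the order determines the subalgebra (Theorem \ref{borel}). The sequence $\theta$ records how the order is built by inserting the points one at a time.

In Sections 5 and 6 we pass to the whole quantum group. The multiplication rule of the double shows that two generators can only fail to be compatible if their diagrams have a common white point followed by a common black one. This gives the criterion of \cite{KS} (Theorem \ref{main}).

\smallskip
\noindent
{\bf Remark}. Several ideas come from earlier work. The parametrization by the Weyl group is due to \cite{HS}. The coideal subalgebra attached to a half-space in Lemma \ref{exist} is a construction of N. Andruskiewitsch, I. Angiono and I. Heckenberger \cite[\S 3.3]{AAH}. Elements dual to a single commutation class of words are familiar from quantum shuffles and from Khovanov--Lauda algebras \cite{Lec,KR}. Lemma \ref{span} combines well-known relations of type $A$, see \cite[Section 6]{AS}, with a filtration in the manner of C. De Concini and V. Kac \cite{DK}. Lemma \ref{tri} is known \cite{Let,Kh10,HK}, and we include the proof from \cite{HK}. The pairing has also been used, together with Lusztig's root vectors, to reprove the coideal property of quantum Schubert cells \cite[Section 8]{CHP}. What we add is the counting argument of Section 4 and the proof of the consistency condition in Section 5.

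\section{Preliminaries}

\noindent
{\bf The algebras}. Let $\kk$ be a field and let $q\in\kk^\times$ have multiplicative order $t$, where $2<t\leq\infty$. Fix scalars $p_{ij}$, $1\leq i,j\leq n$, with
\begin{equation}\label{par}
p_{ii}=q,\qquad p_{i\,i+1}p_{i+1\,i}=q^{-1},\qquad p_{ij}p_{ji}=1\quad(|i-j|>1).
\end{equation}
Let $H$ be an Abelian group generated by elements $g_i,f_i$, $1\le i\le n$, and equipped with characters $\chi^i$ such that $\chi^i(g_j)=p_{ij}$ and $\chi^i(f_j)=p_{ji}$. The $g_i$ generate a subgroup $G$, and the $f_i$ a subgroup $F$.

Let $\Gamma$ be the free Abelian group with basis $\alpha_1,\ldots,\alpha_n$. For $\gamma=\sum m_i\alpha_i$ we call $|\gamma|=\sum m_i$ the {\it length}, put $g_\gamma=\prod g_i^{m_i}$, and define $f_\gamma$ and $\chi^\gamma$ likewise. A letter $x_i$ has {\it weight} $\alpha_i$. For $u,v$ of weights $\lambda,\mu$ put $p_{uv}=\chi^\lambda(g_\mu)$ and $[u,v]=uv-p_{uv}vu$. Expanding the brackets gives
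\begin{gather}
[u,vw]=[u,v]w+p_{uv}v[u,w],\qquad [uv,w]=u[v,w]+p_{vw}[u,w]v,\label{leib}\\
[[u,v],w]=[u,[v,w]]+p_{vw}[u,w]v-p_{uv}v[u,w].\label{jac}
\end{gather}
We write $u\sim v$ if $u$ is a nonzero scalar multiple of $v$.

The Hopf algebra $U_q^+(\sln)$ is generated by the group $G$ and by $x_1,\ldots,x_n$, with $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$, $g^{-1}x_ig=\chi^i(g)x_i$ and
\begin{equation}\label{serre}
[x_i,[x_i,x_{i+1}]]=[[x_i,x_{i+1}],x_{i+1}]=0,\qquad [x_i,x_j]=0\quad(|i-j|>1).
\end{equation}
For finite $t$, the algebra $u_q^+(\sln)$ is its quotient by the largest Hopf ideal contained in the ideal generated by all $x_ix_j$. We let $\U^+$ stand for $U_q^+(\sln)$ if $t=\infty$ and for $u_q^+(\sln)$ otherwise. Then $\U^+=\kk[G]\otimes A$, where the algebra $A=\bigoplus A_\gamma$ generated by the $x_i$ is graded by weight.

The same construction with $x_i^-$, $f_i$, $(\chi^i)^{-1}$ in place of $x_i$, $g_i$, $\chi^i$ gives $\U^-=\kk[F]\otimes A^-$, with $A^-=\bigoplus A^-_\gamma$ and $x_i^-\in A^-_{\alpha_i}$. Its parameters $p_{ji}^{-1}$ satisfy (\ref{par}) with $q^{-1}$ in place of $q$, so everything proved for $A$ holds for $A^-$.

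The quantum group $\U$, which is $U_q(\sln)$ or $u_q(\sln)$ respectively, is generated by $H$, $A$ and $A^-$. The conjugation rules are imposed for all $g\in H$, and
\begin{equation}\label{link}
x_ix_j^--p_{ji}x_j^-x_i=\delta_{ij}(1-g_if_i).
\end{equation}
This Hopf algebra is graded by $\Gamma$, with $H$, $A_\gamma$, $A^-_\gamma$ in {\it degrees} $0$, $\gamma$, $-\gamma$. The word {\it homogeneous} refers to this grading.

If $t=\infty$, then every subalgebra containing $G$ is homogeneous. Indeed, $G$ acts by conjugation in degree $\gamma$ through $\chi^\gamma$. These characters of $G$ are distinct, because $\chi^\gamma(g_\gamma)=q^{\sum m_i^2-\sum m_im_{i+1}}\neq1$ for $\gamma\neq0$.

\smallskip
\noindent
{\bf PBW-basis}. The numbers $0,1,\ldots,n$ are called {\it points}. For points $a<b$ the weight
$$(a,b)=\alpha_{a+1}+\cdots+\alpha_b$$
is a {\it root}; it is written $[a+1:b]$ in \cite{KS}. Let $\Phi$ be the set of all roots, and put $e_{ab}=[x_{a+1},[x_{a+2},\ldots[x_{b-1},x_b]\ldots]]$. By (\ref{leib})--(\ref{serre}) and induction,
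\begin{equation}\label{adj}
[e_{ab},e_{cd}]=0\quad(b<c),\qquad [e_{ab},e_{bc}]=e_{ac}.
\end{equation}

\begin{theorem}[{\cite[Theorem $A_n$]{Kh02}; for finite $t$, \cite[Theorem 3.2, Lemma 3.3]{KA}}]\label{pbw}
The algebra $A$ is a Nichols algebra, that is, no $A_\gamma$ with $|\gamma|>1$ contains a nonzero skew-primitive element. For a suitable ordering of $\Phi$, the ordered monomials in the $e_{ab}$ with all exponents less than $t$ form a basis of $A$. If $t$ is finite, then $e_{ab}^t=0$.
\end{theorem}

For a space $V$ graded by weights put $\ch V=\sum_\gamma(\dim V_\gamma)\,\xi^\gamma$, a formal power series in $n$ variables. Such series are compared coefficientwise. For $\Sigma\subseteq\Phi$ put
$$
\overline\Sigma=\Phi\setminus\Sigma,\qquad P_\Sigma=\prod_{\beta\in\Sigma}\ \sum_{0\leq j<t}\xi^{j\beta}.
$$
Thus $\ch A=P_\Sigma P_{\overline\Sigma}$ for every $\Sigma$.

\smallskip
\noindent
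{\bf The double}. We write $\Delta(u)=\sum u^{(1)}\otimes u^{(2)}$.

\begin{theorem}[{see \cite[Sections 4, 5]{He}}]\label{double}
Multiplication $A^-\otimes\kk[H]\otimes A\to\U$ is bijective. There is a skew Hopf pairing $\U^+\times\U^-\to\kk$,
$$
\langle u,vv'\rangle=\sum\langle u^{(1)},v\rangle\langle u^{(2)},v'\rangle,\qquad
\langle uu',v\rangle=\sum\langle u',v^{(1)}\rangle\langle u,v^{(2)}\rangle,
$$
with $\langle x_i,x_j^-\rangle=\delta_{ij}$ and $\langle g_i,f_j\rangle=p_{ji}$. Elements of different weights are orthogonal, and the pairing is nondegenerate on each $A_\gamma\times A_\gamma^-$. For $u\in A$, $v\in A^-$, $g\in G$, $f\in F$ one has $\langle gu,vf\rangle=\langle g,f\rangle\langle u,v\rangle$.
\end{theorem}

In the notation of \cite{He}, where the field is arbitrary, $x_i=E_i$, $x_i^-=-F_iL_i^{-1}$, $g_i=K_i$, $f_i=L_i^{-1}$. There the group is free Abelian. Passing to $H$ factors out central group-like elements, on which all $\chi^i$ are trivial, and preserves the statements above.

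The multiplication rule of the double is
\begin{equation}\label{rule}
\sum u^{(1)}v^{(1)}\langle u^{(2)},v^{(2)}\rangle=\sum\langle u^{(1)},v^{(1)}\rangle\,v^{(2)}u^{(2)},\qquad u\in\U^+,\ v\in\U^-.
\end{equation}
On generators it reduces to (\ref{link}) and the conjugation rules, and the two pairing identities extend it to products.

\smallskip
\noindent
{\bf Admissible subalgebras}. For $u\in A_\beta$ define $\Delta_\gamma(u)\in A_\gamma\otimes A_{\beta-\gamma}$ by $\Delta(u)=\sum_\gamma(g_{\beta-\gamma}\otimes1)\Delta_\gamma(u)$. Then
\begin{equation}\label{adjoint}
\langle u,vv'\rangle=\langle\Delta_\gamma(u),v\otimes v'\rangle,\qquad v\in A^-_\gamma,\ v'\in A^-.
\end{equation}
We call a graded subalgebra $B\subseteq A$ {\it admissible} if $\Delta_\gamma(B)\subseteq B\otimes A$ for all $\gamma$. This just says that $\kk[G]B$ is a right coideal. By (\ref{adjoint}), for admissible $B$,
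\begin{equation}\label{orth}
B_\gamma=0\quad\Longrightarrow\quad\langle B,A^-_\gamma A^-\rangle=0.
\end{equation}

\begin{lemma}\label{red}
The map $B\mapsto\kk[G]B$ is a bijection from admissible subalgebras onto homogeneous right coideal subalgebras of $\U^+$ containing $G$.
\end{lemma}
\begin{proof}
Let $U$ be such a coideal subalgebra and let $\sum_g gu_g\in U$ with $u_g\in A_\gamma$. The part of its coproduct whose second factor has degree $0$ is $\sum gu_g\otimes g$. Hence all $u_g$ lie in $U$, and $U=\kk[G](U\cap A)$.
\end{proof}

\section{Generators and their diagrams}

A word $w$ of weight $(a,c)$, in the $x_i$ or in the $x_i^-$, contains each of the letters with numbers $a+1,\ldots,c$ once. Its {\it type} is the set of points $b$, $a<b<c$, such that letter $b$ stands to the left of letter $b+1$. For any set of points $S$, ``type $S$'' will mean type $S\cap\{a+1,\ldots,c-1\}$.

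Let $w',w''$ be the subwords of $w$ formed by the letters with numbers $\leq b$ and $>b$. By (\ref{serre}), letters of $w'$ commute with letters of $w''$ up to scalars, except for the pair $b,b+1$. Therefore
\begin{equation}\label{cut}
w\sim w'w''\ \hbox{ if $b$ is in the type of $w$},\qquad w\sim w''w'\ \hbox{ otherwise}.
\end{equation}
By induction, words of the same type are proportional, and every type occurs.

Suppose that $u\in A_\lambda$, $v\in A^-_\lambda$, $u'\in A_\mu$, $v'\in A^-_\mu$, where no $\alpha_i$ occurs in both $\lambda$ and $\mu$. Then $\Delta_\lambda(uu')=p_{uu'}u\otimes u'$ and $\Delta_\lambda(u'u)=u\otimes u'$, so
\begin{equation}\label{disj}
\langle uu',vv'\rangle=p_{uu'}\langle u,v\rangle\langle u',v'\rangle,\qquad
\langle u'u,vv'\rangle=\langle u,v\rangle\langle u',v'\rangle.
\end{equation}

\begin{definition}
Let $S$ be a set of points. Put $\psi^S(a,a+1)=x_{a+1}$. If $c>a+1$, choose any $b$ with $a<b<c$ and put
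$$
\psi^S(a,c)=\begin{cases}[\psi^S(b,c),\psi^S(a,b)],& b\in S,\\ [\psi^S(a,b),\psi^S(b,c)],& b\notin S.\end{cases}
$$
The {\it diagram} of $\psi^S(a,c)$ consists of the points $a,\ldots,c$. The point $a$ is white, $c$ is black, and an interior point is black exactly when it lies in $S$. A {\it segment} of the diagram is a root $(b,d)$, $a\leq b<d\leq c$, with $b$ white and $d$ black. The analogous elements of $A^-$ are denoted by $\psi_-^S(a,c)$.
\end{definition}

Cutting first at the points of $S$, in increasing order, gives the element $\Psi^S(a+1,c)$ of \cite{KS}. By the next lemma the choices change $\psi^S(a,c)$ only by a nonzero scalar.

\begin{lemma}\label{dual}
Let $\psi=\psi^S(a,c)$.

$1.$ The element $\psi$ is a linear combination of words, one of each type, with nonzero coefficients.

$2.$ A word of $A^-_{(a,c)}$ pairs nontrivially with $\psi$ if and only if it has type $S$. Every element of $A_{(a,c)}$ orthogonal to the words of all other types is a multiple of $\psi$.

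$3.$ We have $\langle\psi^S(a,c),\psi_-^T(a,c)\rangle\neq0$ for all $S$ and $T$.
\end{lemma}
\begin{proof}
We use induction on $c-a$, the case $c=a+1$ being clear. Write $\psi=[u,u']$ with cut point $b$. Expanding the bracket gives the first statement. Since $p_{uu'}p_{u'u}=q^{-1}$, formula (\ref{disj}) gives
$$
\langle\psi,vv'\rangle=0,\qquad\langle\psi,v'v\rangle=(1-q^{-1})\langle u,v\rangle\langle u',v'\rangle
$$
for words $v,v'$ of the same weights as $u,u'$. By (\ref{cut}), a word is proportional to a product $v'v$ of its subwords if its type agrees with $S$ at $b$, and to $vv'$ otherwise. Now induction and nondegeneracy give the second statement. The third follows from the second and from the first, applied to $\psi_-^T(a,c)$.
\end{proof}

If $\gamma$ is a sum of distinct $\alpha_i$, we call the roots given by its maximal runs of consecutive indices the {\it components} of $\gamma$.

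\begin{lemma}\label{cop}
Let $\psi=\psi^S(a,c)$. If $\Delta_\gamma(\psi)\neq0$, then every component of $\gamma$ is a segment. If $\gamma=(b,d)$ is a segment, then $\Delta_\gamma(\psi)=\psi^S(b,d)\otimes u'$ with $u'\neq0$.
\end{lemma}
\begin{proof}
By (\ref{adjoint}) and Lemma \ref{dual}, $\Delta_\gamma(\psi)\neq0$ exactly when some word $vv'$ of type $S$ has a beginning $v$ of weight $\gamma$. Let $(b,d)$ be a component of such a $\gamma$. If $b>a$, then letter $b+1$ is in $v$ and letter $b$ is in $v'$, so $b\notin S$. In the same way $d<c$ implies $d\in S$. Thus $(b,d)$ is a segment.

Now let $\gamma=(b,d)$ be a segment. Multiply words of type $S$ and weights $(b,d)$, $(a,b)$, $(d,c)$ in this order, omitting empty intervals. The product has type $S$, so $\Delta_\gamma(\psi)\neq0$. If a word $v$ of weight $\gamma$ does not have type $S$, then no word $vv'$ does. By Lemma \ref{dual}, the left tensor factors of $\Delta_\gamma(\psi)$ are therefore multiples of $\psi^S(b,d)$.
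\end{proof}

Weights that are not roots will be controlled by a single estimate. For $\Sigma\subseteq\Phi$ consider the right ideal $I_\Sigma=\sum_{\beta\in\Sigma}A_\beta A$, and the analogous right ideal $I^-_\Sigma$ of $A^-$.

\begin{lemma}\label{span}
For every $\Sigma\subseteq\Phi$ we have $\ch(A/I_\Sigma)\leq P_{\overline\Sigma}$.
\end{lemma}
\begin{proof}
We first recall how the $e_{ab}$ commute. Let $x,y,z$ be $x_{i-1},x_i,x_{i+1}$, and let $e=e_{i-2,i+1}$. Applying (\ref{jac}) to the triples $x,y,[y,z]$ and $[x,y],y,z$, and using (\ref{serre}), we get
$$
qp_{yz}\,ey-p_{xy}\,ye=[[x,y],[y,z]]=qp_{xy}\,ye-p_{yz}\,ey.
$$
As $q\neq-1$, this gives $p_{yz}\,ey=p_{xy}\,ye$, that is, $[e,y]=[y,e]=0$. Together with (\ref{leib}), (\ref{serre}) and (\ref{adj}) this yields
$$
[x_i,e_{ad}]=0\quad(a<i<d),\qquad[e_{ad},x_i]=0\quad(a+1<i\leq d).
$$
So for $a\leq b<c\leq d$ we have $[e_{bc},e_{ad}]=0$ if $c<d$, and $[e_{ad},e_{bc}]=0$ if $a<b$. Disjoint and adjacent intervals are covered by (\ref{adj}). In the remaining case $a<b<c<d$, the rule (\ref{leib}) gives
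$$
[e_{ac},e_{bd}]=[e_{ac},[e_{bc},e_{cd}]]\in\kk\,e_{ad}e_{bc}.
$$

Give $e_{ab}$ the cost $\sqrt{b-a}$, and add costs in products. The square root is strictly concave, so $e_{ac}$ is cheaper than $e_{ab}e_{bc}$, and $e_{ad}e_{bc}$ is cheaper than $e_{ac}e_{bd}$. Thus the factors of a product can be permuted at will, up to a nonzero scalar and modulo cheaper products of the same weight. There are only finitely many products of a given weight. Since $e_{ab}^t=0$ for finite $t$, it follows that for {\it any} ordering of $\Phi$ the ordered monomials with exponents less than $t$ span $A$.

Take an ordering in which $\Sigma$ comes first. Each ordered monomial then lies in $I_\Sigma$ or involves only roots from $\overline\Sigma$.
\end{proof}

\section{Linear orders and root sequences}

For an admissible $B$ put $\Sigma(B)=\{\beta\in\Phi\mid B_\beta\neq0\}$. For a linear order $\prec$ on the set of points put
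$$\Sigma_\prec=\{(a,c)\mid a<c,\ a\prec c\}.$$
A root $(a,c)\in\Sigma_\prec$ is {\it simple} if there is no $b$ with $a<b<c$ and $a\prec b\prec c$. For $\beta=(a,c)\in\Sigma_\prec$ let
$$\psi_\beta=\psi^S(a,c),\qquad S=\{b\mid a\prec b\}.$$
A point $b$ of its diagram, the ends included, is black exactly when $a\prec b$.

\begin{theorem}\label{borel}
The equality $\Sigma(B)=\Sigma_\prec$ defines a bijection between admissible subalgebras $B$ and linear orders $\prec$ on $\{0,\ldots,n\}$. The algebra $B$ is generated by the $\psi_\beta$ with $\beta$ simple, and $\ch B=P_{\Sigma(B)}$.
\end{theorem}

The theorem is the sum of the next three lemmas.

\begin{lemma}\label{order}
If $B$ is admissible, then $\Sigma(B)=\Sigma_\prec$ for a unique linear order $\prec$, and $\psi_\beta\in B$ for every simple $\beta$.
\end{lemma}
\begin{proof}
For $a<b$ declare $a\prec b$ if $(a,b)\in\Sigma(B)$, and $b\prec a$ otherwise. Let $a<b<c$. If $a\prec b$ and $b\prec c$, then $B_{(a,b)}B_{(b,c)}\neq0$ by (\ref{disj}), so $a\prec c$.

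Suppose next that $a\prec c$. Take $0\neq u\in B_{(a,c)}$ and any word that pairs nontrivially with $u$. If $S$ is its type, then (\ref{cut}) and (\ref{orth}) show that
\begin{equation}\label{alt}
b\in S\ \Longrightarrow\ a\prec b,\qquad b\notin S\ \Longrightarrow\ b\prec c.
\end{equation}
In particular $a\prec b$ or $b\prec c$. We have excluded both cyclic orientations of the triple $a,b,c$, so $\prec$ is a linear order.

If $(a,c)$ is simple, then $a\prec b$ and $b\prec c$ cannot both hold. So (\ref{alt}) forces $b\in S\Leftrightarrow a\prec b$, and $u\sim\psi_{(a,c)}$ by Lemma \ref{dual}.
\end{proof}

\begin{lemma}\label{exist}
For every linear order $\prec$ there is an admissible $B$ with $\Sigma(B)=\Sigma_\prec$.
\end{lemma}
\begin{proof}
Let $\pi(a)$ be the position of the point $a$ in the order. Define a homomorphism $\ell:\Gamma\to{\bf Z}$ by $\ell(\alpha_i)=\pi(i)-\pi(i-1)$. It is positive on $\Sigma_\prec$ and negative on the other roots. Put
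$$
V=\bigoplus_{\ell(\gamma)\geq0}\kk[G]A_\gamma,\qquad U=\{u\in\U^+\mid\Delta(u)\in V\otimes\U^+\}.
$$
Since $V$ is a homogeneous subalgebra containing $G$, so is $U$. By coassociativity $U$ is a right coideal, so $U=\kk[G]B$ with $B$ admissible. Applying the counit gives $U\subseteq V$, whence $\Sigma(B)\subseteq\Sigma_\prec$.

Let $\beta=(a,c)\in\Sigma_\prec$. Every segment $(b,d)$ of the diagram of $\psi_\beta$ satisfies $b\preceq a\prec d$, so $\ell$ is positive on it. By Lemma \ref{cop} the nonzero element $\psi_\beta$ lies in $U$. Thus $\beta\in\Sigma(B)$.
\end{proof}

\begin{lemma}\label{count}
Let $B$ be admissible and $\Sigma=\Sigma(B)$. Then $B$ equals the subalgebra $D$ generated by the $\psi_\beta$ with $\beta$ simple, and $\ch B=P_\Sigma$.
\end{lemma}
\begin{proof}
Put $J=\sum\psi_\beta A$, the sum being over simple $\beta$. We show by induction on $c-a$ that $A_{(a,c)}\subseteq J$ for all $(a,c)\in\Sigma$. By (\ref{cut}) and the inductive hypothesis, a word of weight $(a,c)$ and type $S$ lies in $J$ as soon as some interior point $b$ satisfies
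$$
b\in S\ \hbox{ and }\ a\prec b,\qquad\hbox{or}\qquad b\notin S\ \hbox{ and }\ b\prec c.
$$
If $(a,c)$ is not simple, this covers all types. If it is simple, this covers all types but one, since each interior $b$ satisfies exactly one of $a\prec b$, $b\prec c$. The remaining type occurs in $\psi_{(a,c)}\in J$ with a nonzero coefficient (Lemma \ref{dual}), so its words also lie in $J$. Thus $I_\Sigma\subseteq J$.

Let $M$ be a graded complement of $J$ in $A$. Lemma \ref{span} gives $\ch M\leq P_{\overline\Sigma}$. From $A=M+\sum\psi_\beta A$ we get $A=DM$ by induction on length.

On the other hand, $D\subseteq B$ by Lemma \ref{order}, and $B$ is orthogonal to $I^-_{\overline\Sigma}$ by (\ref{orth}). Nondegeneracy and Lemma \ref{span} for $A^-$ give $\ch B\leq P_\Sigma$. Altogether,
$$
\ch A\ \leq\ \ch D\cdot P_{\overline\Sigma}\ \leq\ \ch B\cdot P_{\overline\Sigma}\ \leq\ P_\Sigma P_{\overline\Sigma}\ =\ \ch A.
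$$
So equality holds throughout, and $\ch D=\ch B=P_\Sigma$.
\end{proof}

\noindent
{\bf Simple roots}. By Theorem \ref{borel}, the nonzero weights of $B$ generate the same additive semigroup as $\Sigma_\prec$. A root can be a sum of several roots only by being cut into consecutive intervals. Hence {\it the simple roots are exactly the indecomposable elements of this semigroup}. The weights of any system of homogeneous generators of $B$ also generate the semigroup. So our simple roots are those of \cite{KS}, which are defined there through PBW-generators.

Following \cite{KS}, for $1\leq k\leq n$ let $\theta_k$ be the greatest length of a simple root of the form $(k-1,m)$, or $0$ if there is none. Put $\tilde\theta_k=k-1+\theta_k$, and call $\theta=(\theta_1,\ldots,\theta_n)$ the {\it root sequence}. We also put
\begin{equation}\label{TR}
T_k=\{m\geq k\mid k-1\prec m\},\qquad R_k=\{m\in T_k\mid(k-1,m)\hbox{ is simple}\}.
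\end{equation}

\begin{corollary}[{\cite[Theorem 5.2]{KS}}]\label{seq}
Each integer sequence $\theta$ with $0\leq\theta_k\leq n-k+1$ is the root sequence of exactly one homogeneous right coideal subalgebra ${\bf U}_\theta\supseteq G$ of $\U^+$, and these $(n+1)!$ subalgebras are all there are. The algebra ${\bf U}_\theta$ is generated by $G$ and the elements $\psi^{T_k}(k-1,m)$ with $1\le k\le n$, $m\in R_k$.

The sets $(\ref{TR})$ are obtained from $\theta$ by the downward recursion of \cite{KS}. If $\theta_k=0$, then $R_k=T_k=\emptyset$. Otherwise $R_k$ consists of $\tilde\theta_k$ and of those $m$, $k\leq m<\tilde\theta_k$, for which
\begin{equation}\label{rec}
\tilde\theta_k\notin T_{m+1},\qquad\hbox{and}\qquad m\in T_{r+1}\Leftrightarrow\tilde\theta_k\in T_{r+1}\quad(k\leq r<m),
\end{equation}
while $T_k=R_k\cup\bigcup_{s\in R_k\setminus\{n\}}T_{s+1}$.
\end{corollary}
\begin{proof}
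Suppose that $T_k\neq\emptyset$ and let $s$ be its $\prec$-least element. The root $(k-1,s)$ is simple. If $m\in T_k$ and $m>s$, then $k-1\prec s\prec m$, so $(k-1,m)$ is not simple. Hence $s=\tilde\theta_k$.

Thus $\theta_k$ says where the point $k-1$ is inserted into the ordered set $\{k,\ldots,n\}$: immediately before $\tilde\theta_k$ if $\theta_k>0$, and at the end if $\theta_k=0$. This is a bijection between orders and sequences. The first paragraph now follows from Theorem \ref{borel} and Lemma \ref{red}.

For $k\leq r<\tilde\theta_k$ the condition $\tilde\theta_k\in T_{r+1}$ means $r\prec\tilde\theta_k$, or equivalently $r\prec k-1$. So (\ref{rec}) says that $k-1\prec m$ and that no $r$ with $k\leq r<m$ satisfies $k-1\prec r\prec m$. This is the definition of $m\in R_k$. The formula for $T_k$ says that a root of $\Sigma_\prec$ is either simple, or a simple root followed by another root of $\Sigma_\prec$.
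\end{proof}

\begin{example}
The sequence $\theta=(3,1,0)$ gives successively $3\prec2$, then $3\prec1\prec2$, then $0\prec3\prec1\prec2$. So $T_1=\{1,2,3\}$, $R_1=\{1,3\}$, $T_2=R_2=\{2\}$ and $T_3=R_3=\emptyset$.
\end{example}

\noindent
{\bf Remark}. As in \cite[Section 6]{KS}, it follows that for each subgroup $\Omega\subseteq G$ there are $(n+1)!$ homogeneous right coideal subalgebras $U\subseteq\U^+$ with $U\cap G=\Omega$. By the proof of Lemma \ref{red}, such a $U$ is spanned by elements $gu$ with $0\ne u\in A_\gamma$. The term $gg_\gamma\otimes gu$ of $\Delta(gu)$ shows that $gg_\gamma\in\Omega$. Hence $U=\bigoplus\kk[\Omega]g_\gamma^{-1}B_\gamma$, where $\kk[G]B=\kk[G]U$. Conversely, this formula defines a right coideal subalgebra for every admissible $B$.

\section{Triangular decomposition and consistency condition}

\begin{lemma}\label{tri}
Every homogeneous right coideal subalgebra $C\supseteq H$ of $\U$ equals $B^-\kk[H]B^+$, where $B^+=C\cap A$ and $B^-=C\cap A^-$ are admissible.
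\end{lemma}
\begin{proof}
Admissibility is immediate, since $C$ is a right coideal stable under multiplication by $H$. Let $z\in C$ be a nonzero element of degree $\delta$. Write $z=\sum z_\lambda$ with $z_\lambda\in A^-_{\lambda-\delta}\kk[H]A_\lambda$. Choose $\lambda$ of maximal length with $z_\lambda\neq0$, and put $\mu=\lambda-\delta$. Write
$$z_\lambda=\sum_{h\in H}\sum_jv_{hj}\,h\,u_{hj},$$
where for each $h$ the $v_{hj}\in A^-_\mu$ are linearly independent, and so are the $u_{hj}\in A_\lambda$.

By maximality, a tensor factor of degree $\lambda$ in $\Delta(z)$ can only come from $z_\lambda$, by taking all its positive letters and none of its negative ones. So the components of $\Delta(z)$ of bidegrees $(\lambda,-\mu)$ and $(-\mu,\lambda)$ are
$$
\sum f_\mu h\,u_{hj}\otimes v_{hj}h\qquad\hbox{and}\qquad\sum v_{hj}\,hg_\lambda\otimes hu_{hj}.
$$
Both lie in $C\otimes\U$, and in both the right factors are linearly independent. Hence $u_{hj}\in B^+$ and $v_{hj}\in B^-$. Subtract $z_\lambda$ from $z$ and repeat.
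\end{proof}

Conversely, let $B^+\subseteq A$ and $B^-\subseteq A^-$ be admissible. The space $B^-\kk[H]B^+$ is a right coideal, being a product of the right coideals $\kk[F]B^-$, $\kk[H]$ and $\kk[G]B^+$. It remains to decide when it is a subalgebra. We denote the generators of $B^+$ and $B^-$ given by Theorem \ref{borel} by $\psi_\beta$ and $\psi^-_{\beta'}$.

\begin{proposition}\label{cons}
The space $C=B^-\kk[H]B^+$ is a subalgebra if and only if the following holds for all simple roots $\beta$ of $B^+$ and $\beta'$ of $B^-$:
\begin{equation}\label{star}
\hbox{if $\gamma$ is a segment of the diagrams of both $\psi_\beta$ and $\psi^-_{\beta'}$, then $\gamma=\beta=\beta'$.}
\end{equation}
\end{proposition}
\begin{proof}
Consider (\ref{rule}) for $u=\psi_\beta$ and $v=\psi^-_{\beta'}$. It has the form
\begin{equation}\label{key}
\psi_\beta\psi^-_{\beta'}+L=\sum_\gamma z_\gamma.
\end{equation}
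By admissibility, $L$ is a linear combination of products $hu_1v_1$, where $h\in H$ and the elements $u_1\in B^+$, $v_1\in B^-$ are shorter than $u$, $v$. The element $z_\gamma\in A^-_{\beta'-\gamma}A_{\beta-\gamma}$ collects the terms on the right in which $u^{(1)}$ and $v^{(1)}$ have weight $\gamma$. In particular $z_0\sim\psi^-_{\beta'}\psi_\beta\in C$.

Suppose that $C$ is a subalgebra. Then the left side of (\ref{key}) lies in $C$. Since $C=\bigoplus B^-_\mu\kk[H]B^+_\lambda$, each $z_\gamma$ lies in $C$. Let $\gamma=(b,d)$ be a common segment. By Lemma \ref{cop},
$$
\Delta_\gamma(u)=\psi^S(b,d)\otimes u',\qquad\Delta_\gamma(v)=\psi_-^T(b,d)\otimes v'
$$
for some $S,T$ and some nonzero $u',v'$. The third statement of Lemma \ref{dual} gives $z_\gamma\sim v'u'$. By the triangular decomposition of $\U$, we have $u'\in B^+$ and $v'\in B^-$. So both $\gamma$ and $\beta-\gamma$ are weights of $B^+$. As $\beta$ is indecomposable, $\gamma=\beta$. Likewise $\gamma=\beta'$.

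Suppose now that (\ref{star}) holds. The space $C$ is stable under multiplication by $B^-$ on the left, by $B^+$ on the right, and by $H$ on either side. So it suffices to show that $uv\in C$ whenever $u\in B^+$ and $v\in B^-$ are nonempty products of generators. We use induction on the sum of their lengths.

Let $u=u'u''$ with both factors nonempty. By induction $u''v$ is a sum of terms $v_1hu_1$ with $v_1\in B^-$, $h\in H$, $u_1\in B^+$. Here $v_1$ is not longer than $v$, because reordering by (\ref{link}) creates no new letters. So the inductive hypothesis applies to $u'v_1$, and $uv\in C$. The case where $v$ factors is symmetric.

We are left with $u=\psi_\beta$ and $v=\psi^-_{\beta'}$. In (\ref{key}) we have $L\in C$ by induction, and $z_0\in C$. If $\gamma\neq0$ and $z_\gamma\neq0$, then every component of $\gamma$ is a common segment by Lemma \ref{cop}. Then (\ref{star}) gives $\gamma=\beta=\beta'$, and $z_\gamma$ is a scalar. Hence $uv\in C$.
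\end{proof}

\section{Classification for $U_q(\sln)$ and $u_q(\sln)$}

Let ${\bf U}^+_\theta=\kk[G]B^+$ and ${\bf U}^-_{\theta'}=\kk[F]B^-$ be given by Corollary \ref{seq}. Let $T_k$ and $T'_i$ be the sets (\ref{TR}) for $\theta$ and $\theta'$. We use the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\begin{theorem}[{\cite[Theorem 11.1]{KS}}]\label{main}
The space
\begin{equation}\label{prod}
{\bf U}^-_{\theta'}\otimes_{\kk[F]}\kk[H]\otimes_{\kk[G]}{\bf U}^+_\theta=B^-\kk[H]B^+
\end{equation}
is a right coideal subalgebra of $\U$ if and only if every pair $(k,i)$, $1\leq k,i\leq n$, satisfies one of the following conditions, in which $m=\min\{\tilde\theta_k,\tilde\theta'_i\}$.

\smallskip
$1.$ $\sup\{a\in T_k\cap T'_i\mid a\leq m\}<\inf\{b\notin T_k\cup T'_i\mid\max\{k,i\}-1\leq b<m\}$.

$2.$ $i=k$, $\theta_k=\theta'_k$, and each $a$ with $k\leq a<\tilde\theta_k$ lies in exactly one of $T_k$, $T'_k$.

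\smallskip
\noindent
If $q$ is not a root of $1$, every right coideal subalgebra of $U_q(\sln)$ containing $H$ arises from exactly one such pair $(\theta,\theta')$. If $q$ has finite order $t>2$, the same holds for the homogeneous right coideal subalgebras of $u_q(\sln)$ containing $H$.
\end{theorem}
\begin{proof}
The space (\ref{prod}) determines $B^\pm$, and homogeneity is automatic for $t=\infty$. By Corollary \ref{seq}, Lemma \ref{tri} and Proposition \ref{cons}, we only have to translate (\ref{star}).

It suffices to check (\ref{star}) for the longest simple roots $\tilde\beta=(k-1,\tilde\theta_k)$ and $\tilde\beta'=(i-1,\tilde\theta'_i)$ with given initial points. Indeed, let $\beta,\beta'$ be simple roots with these initial points. Their diagrams are initial parts of the diagrams for $\tilde\beta,\tilde\beta'$. A common segment $\gamma$ must then equal $\tilde\beta$ and $\tilde\beta'$, and this forces $\beta=\gamma=\beta'$.

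If $\theta_k=0$ or $\theta'_i=0$, there is nothing to check, and condition 1 holds. Otherwise the two sets in condition 1 are the points that are black in both diagrams and the points that are white in both. So condition 1 says that there is no common segment.

If there is a common segment, then (\ref{star}) says that $\tilde\beta=\tilde\beta'$ and that this root is the only common segment. Equivalently, $\tilde\beta=\tilde\beta'$ and no interior point has the same colour in both diagrams. This is condition 2.
\end{proof}

\begin{example}
Let $n=2$. Condition (\ref{star}) can fail only for $\gamma=(0,1)$ or $\gamma=(1,2)$. Three orders have $0\prec1$, and $(0,2)$ is simple for just one of them, namely $0\prec2\prec1$. So $\gamma=(0,1)$ excludes $3^2-2^2=5$ pairs of orders. By symmetry $\gamma=(1,2)$ excludes five others. This leaves $36-10=26$ right coideal subalgebras, the number found in \cite{KS,HK}.
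\end{example}

\noindent
{\bf Remark}. We assumed that the groups are generated by the $g_i$ and $f_i$. If they are enlarged, with the characters extended, then Lemmas \ref{red} and \ref{tri} hold with the same proofs. They lead to the same algebras $B^\pm$, and the inclusion $B^+B^-\subseteq B^-\kk[H]B^+$ is unaffected. So the classification does not change.

\end{document}
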